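\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Zb}{\overline{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Transversality on symmetric varieties]{Transversality in the Schubert
calculus of symmetric varieties in positive characteristic}
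\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N10, 14N15, 14M27, 14G17}
\keywords{enumerative geometry, transversality, symmetric variety, complete
quadrics, complete collineations}

\begin{abstract}
We prove that general translates of Borel orbits, of any codimension, meet
transversally in every symmetric space of an adjoint group in odd good
characteristic. The corresponding intersection numbers on the wonderful
compactification are therefore enumerative. For complete quadrics in odd
characteristic, and for complete collineations in every characteristic,
transversality also holds in each boundary orbit, and the number of
nondegenerate solutions of a Schubert problem is the same as over the complex
numbers. These results come from a criterion for transversality that is
checked on one subvariety at a time. The criterion also covers conditions of
higher-order contact between quadrics.
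\end{abstract}

\maketitle

\section*{Introduction}

The calculus of Schubert~\cite{Sch} deals with linear spaces and flags, and
also with conics, quadrics, collineations, and correlations. The first kind of
figure is parameterized by a flag variety. The second is parameterized by a
symmetric space, which De~Concini and Procesi~\cite{DP} showed how to complete.
On both kinds of space the basic conditions prescribe the position of the
figure with respect to a fixed flag. They are the orbits of a Borel subgroup.

An intersection number counts distinct figures when the conditions meet
transversally. In characteristic zero, Kleiman's theorem~\cite{Kl} guarantees
this for general translates of any smooth subvarieties of a homogeneous space.
In characteristic $p$ that theorem is false, and classical numbers can change.
Vainsencher~\cite{Vai} found that in characteristic $2$ there are $51$ smooth
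conics tangent to five general conics, in place of $3264$.

Sottile~\cite{So} asked how much transversality survives in positive
characteristic, and called for new criteria that imply it. He proved it for
Schubert divisors on several flag varieties and conjectured it for Schubert
varieties of any codimension. Belkale~\cite{Be} and Vakil~\cite{Va} proved this
for Grassmannians, and Hodges and Yin~\cite[Theorem~1.3]{HY} recently proved it
for all flag manifolds of type~A. For the other classical figures, the spaces
of complete forms are available in positive characteristic~\cite{La,TK,DS}, and
tangency conditions, which are divisors, are studied in~\cite{FKM}. We know of
no earlier transversality theorem for Schubert conditions of arbitrary
codimension on these spaces in positive characteristic.

We prove such a theorem for symmetric spaces of every Lie type, in odd good
characteristic. For general linear groups we also prove it on the boundary
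orbits, which parameterize degenerate figures; the closed orbits recover the
theorem of Hodges and Yin. For quadrics and collineations we then show that the
resulting numbers do not depend on the characteristic. Thus every count of
smooth quadrics in $\mathbb{P}^{n-1}$ whose restrictions to general linear
spaces have prescribed ranks is valid, with all multiplicities one, in every
odd characteristic, however large $n$ is.

The method is to count linear relations among conormal vectors. If general
translates failed to meet transversally, there would be too many such
relations. This follows the way Laumon~\cite{Lau} used the dimension of the
global nilpotent cone to show that a general vector bundle is very stable. In
characteristic zero, sets of relations such as ours are small because they are
isotropic for a symplectic form; compare~\cite{GR}. That reasoning uses generic
smoothness, which is what we lack. We replace it with a tangent space
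computation for symmetric spaces, and with a dimension count of
Crawley-Boevey~\cite{CB03} for their boundary orbits.

Section~1 contains the statements. Section~2 explains the method, and Section~3
proves the main theorem. Section~4 draws the enumerative consequences.
Section~5 treats contact conditions and gives examples of failure when the
hypotheses are dropped.

We do not treat boundary orbits for groups other than products of general
linear groups, nor spherical varieties in general. This leaves the following.

\medskip
\noindent{\bf Question. }{\it
Let $X$ be a wonderful variety over a field of odd good characteristic, with
smooth stabilizers. Do general translates of Borel orbits meet transversally
within each orbit of $X$?}

\section{Statement of results}

Let $\K$ be an algebraically closed field of characteristic $p\geq0$.
Throughout, $G$ is a direct product of general linear groups and of simple
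groups for which $p$ is very good, and $B\subset G$ is a Borel subgroup. Recall
that the bad primes are $2$ outside type A, $3$ in the exceptional types, and
$5$ in type $E_8$. A good prime is very good unless the type is $A_{n-1}$ and
$p$ divides $n$. No condition is placed on the general linear factors.
Subgroups are closed and reduced. An \emph{involution} is an automorphism whose
square is the identity.

We consider the following homogeneous spaces $X=G/H$.

\begin{enumerate}
\item[(i)] \emph{Symmetric spaces.}
Here $p\neq2$, and $H$ contains $(G^\theta)^\circ$ for an involution $\theta$
of $G$.

This includes $G'/(G')^\theta$ for every involution of an adjoint semisimple
group $G'$ in good characteristic other than $2$. Indeed, replace each factor
$PGL_n$ of $G'$ by $GL_n$; the involution lifts to the resulting group $G$.

\item[(ii)] \emph{Induced symmetric spaces of general linear groups.}
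Here $p\neq 2$, the group $G$ is a product of general linear groups, $P=LU$ is
a Levi decomposition of a parabolic subgroup, and $H$ contains
$(L^\theta)^\circ U$ for an involution $\theta$ of~$L$.

This includes every orbit in the variety of complete quadrics. A point of such
an orbit is a partial flag in $\K^n$ together with a nondegenerate quadratic
form, up to scalar, on each successive quotient. Complete skew forms are
similar.

\item[(iii)] \emph{Orbits in the variety of complete collineations.}
Here $p$ is arbitrary and $G=GL(V_1)\times GL(V_2)$. A point of $X$ is a pair
of partial flags in $V_1$ and $V_2$, together with isomorphisms, up to scalars,
between their successive quotients taken in opposite orders.
\end{enumerate}

By a \emph{Schubert cell} of $X$ we mean a $B$-orbit, although it need not be
an affine space. For example, the Schubert cells of smooth quadrics and of
collineations are obtained by prescribing the ranks of all northwest
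submatrices of a symmetric, respectively arbitrary, invertible matrix.

For $x\in X$, the surjection $\fg\to T_xX$ identifies $T_x^*X$ with a subspace
of $\fg^*$. An element of $\fg^*$ is \emph{nilpotent} if it annihilates a Borel
subalgebra. For a smooth locally closed subvariety $Z\subset X$, let
\[
  C(Z)\ :=\ \bigcup_{x\in Z}N^*_xZ\ \subset\ \fg^*
\]
be the cone of its conormal vectors. Call $Z$ \emph{admissible} if $C(Z)$
consists of nilpotent elements and
\[
  \dim\bigl(C(Z)\cap\cO\bigr)\ \leq\ \tfrac12\dim\cO
  \qquad\text{for every nilpotent orbit }\cO\subset\fg^*.
\]
Smooth subvarieties \emph{meet transversally} if their conormal spaces are
linearly independent at every common point. Their scheme-theoretic intersection
is then empty or smooth of the expected dimension.

\begin{thm}\label{T:main}
Let $X$ be a space of type \textup{(i)}, \textup{(ii)}, or \textup{(iii)}, and
let $Z_1,\dotsc,Z_s$ be admissible subvarieties of $X$. For general
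$(g_1,\dotsc,g_s)\in G^s$, the translates $g_1Z_1,\dotsc,g_sZ_s$ meet
transversally. Every Schubert cell is admissible.
\end{thm}

For $p\neq2$, orbits of symmetric subgroups on flag manifolds are also
admissible, by Lemma~\ref{L:half}. So are the contact conditions of
Proposition~\ref{P:contact}.

\begin{thm}\label{T:count}
Let $\Xb$ be the wonderful compactification of a symmetric space
$X=G'/(G')^\theta$, with $G'$ adjoint and $p\neq2$ good, or the variety of
complete collineations in any characteristic. Let $Z_1,\dotsc,Z_s$ be Schubert
cells of its open orbit $X$ whose codimensions sum to $\dim X$.
\begin{enumerate}
\item[(a)] General translates of $Z_1,\dotsc,Z_s$ meet in exactly
 $\deg\bigl([\Zb_1]\dotsb[\Zb_s]\bigr)$ points, all reduced. Here the closures
 and the product are taken in $\Xb$.
\item[(b)] For quadrics with $p\neq2$, and for collineations with $p$
 arbitrary, this number equals the number of solutions of the same problem
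 over $\mathbb{C}$.
\end{enumerate}
\end{thm}

\section{The method of conormal relations}

We use two facts about $G$.
\begin{enumerate}
\item[(F1)] The $G$-modules $\fg$ and $\fg^*$ are isomorphic, and there are
 finitely many nilpotent orbits~\cite[\S2]{Ja}.
\item[(F2)] For any $\xi_1,\dotsc,\xi_s\in\fg^*$, the Lie algebra of their
 common stabilizer in $G$ is $\{a\in\fg\mid a.\xi_i=0\text{ for all }i\}$.
\end{enumerate}
By (F1), it suffices to check (F2) for the adjoint action, one factor at a
time. For a simple factor it is~\cite[Theorem~1.2]{BMRT}. For a general linear
factor the stabilizer is the group of units of an algebra. Taking $s=1$ shows
that the tangent space at $\xi$ to its orbit is $\fg.\xi$.

If $p\neq2$ and $\theta$ is an involution, write $\fg=\fk\oplus\fm$ for the
eigenspaces with eigenvalues $1$ and $-1$. Then $\fk$ is the Lie algebra of
$K:=(G^\theta)^\circ$, and $\fk^\perp=\fm^*$. The two parts of the next lemma
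go back to Steinberg and to Kostant and Rallis; see~\cite[\S10]{Ja}
and~\cite{KR}.

\begin{lemma}\label{L:half}
Let $\cO\subset\fg^*$ be a nilpotent orbit.
\begin{enumerate}
\item[(a)] We have $\dim(\cO\cap\fb^\perp)\leq\frac12\dim\cO$.
\item[(b)] If $p\neq2$, then the tangent space to $\cO\cap\fm^*$ at $\xi$ lies
 in $\fk.\xi$, and $\dim\fk.\xi=\frac12\dim\cO$.
\end{enumerate}
Consequently a smooth subvariety $Z\subset X$ is admissible if it is
$B$-stable, or if $p\neq 2$, it is stable under some $(G^\theta)^\circ$, and
$C(Z)$ consists of nilpotent elements.
\end{lemma}

\begin{proof}
Put $N=\dim G/B$, and consider triples $(\xi,B_1,B_2)$ in which $B_1,B_2$ are
Borel subgroups and $\xi\in\fb_1^\perp\cap\fb_2^\perp$. The pairs in relative
position $w$ form a variety of dimension $N+\ell(w)$, over which the triples
form a vector bundle of rank $N-\ell(w)$. So the triples have dimension $2N$.
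For $\xi\in\cO$, let $f$ be the dimension of the set of $B_1$ with
$\xi\in\fb_1^\perp$. Then $\dim\cO+2f\leq2N$ and
$\dim\cO+f=N+\dim(\cO\cap\fb^\perp)$, which gives (a).

For $\xi\in\fm^*$ we have $\fk.\xi\subset\fm^*$ and $\fm.\xi\subset\fk^*$, so
$\fg.\xi\cap\fm^*=\fk.\xi$. Each of $\dim\fk.\xi$ and $\dim\fm.\xi$ is the rank
of the pairing $\xi([\,\cdot\,,\cdot\,])$ between $\fk$ and $\fm$, and their
sum is $\dim\cO$. This gives (b).

Finally, if a subgroup preserves $Z$, then $C(Z)$ annihilates its Lie algebra.
\end{proof}

For a list $\cO_\bullet=(\cO_1,\dotsc,\cO_s)$ of nilpotent orbits, put
$d(\cO_\bullet):=\frac12\sum_i\dim\cO_i$ and
\[
 \Sigma_X(\cO_\bullet)\ :=\
 \Bigl\{\xi\in\prod_i\cO_i\ \Big|\ \sum_i\xi_i=0,\text{ and }
 \xi_1,\dotsc,\xi_s\in T^*_xX\text{ for some }x\in X\Bigr\}.
\]
This set, like all those whose dimensions we estimate, is constructible.

\begin{prop}\label{P:criterion}
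Suppose that a homogeneous space $X$ satisfies
\begin{equation}\label{E:small}
  \dim\Sigma_X(\cO_\bullet)\ \leq\ d(\cO_\bullet)
  \qquad\text{for every list }\cO_\bullet\text{ of nilpotent orbits.}
\end{equation}
Then general translates of admissible subvarieties of $X$ meet transversally.
\end{prop}

\begin{proof}
Let $Z_1,\dotsc,Z_s$ be admissible. Let $\Lambda\subset G^s\times(\fg^*)^s$
consist of the pairs $(g,\xi)$ such that $\xi$ lies in some
$\Sigma_X(\cO_\bullet)$ and $g_i^{-1}\xi_i\in C(Z_i)$ for all $i$. For fixed
$\xi_i\in\cO_i$, the possible $g_i$ form a set of dimension at most
\[
 \dim G-\dim\cO_i+\dim\bigl(C(Z_i)\cap\cO_i\bigr)\ \leq\
 \dim G-\tfrac12\dim\cO_i\,.
\]
There are finitely many lists of length $s$, so~\eqref{E:small} gives
$\dim\Lambda\leq\dim G^s$.

The fibres of $\Lambda\to G^s$ are stable under scaling $\xi$. Hence the set of
$g$ whose fibre contains some $\xi\neq0$ has dimension less than $\dim G^s$. If
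the $g_iZ_i$ fail to meet transversally at $x$, there are vectors
$\xi_i\in N^*_x(g_iZ_i)$, not all zero, with sum zero. They are nilpotent, so
$(g,\xi)\in\Lambda$, and $g$ lies in that set.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

By Lemma~\ref{L:half} and Proposition~\ref{P:criterion}, it remains to
prove~\eqref{E:small} for each of our spaces.

\subsection{Symmetric spaces}
In case (i) we have $\fh^\perp\subset\fm^*$, so the following
implies~\eqref{E:small}.

\begin{prop}\label{P:symmetric}
Let $p\neq2$, let $\theta$ be an involution of $G$, and set
\[
 W\ :=\ \Bigl\{\xi\in\prod_i(\cO_i\cap\fm^*)\ \Big|\ \sum_i\xi_i=0\Bigr\}.
\]
Then $\dim G.W\leq d(\cO_\bullet)$, where $G$ acts diagonally.
\end{prop}

\begin{proof}
Let $W'$ be an irreducible component of $W$. It is stable under the connected
group $K$. Every nonempty fibre of the map $G\times W'\to G.W'$ is a translate
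of the fibre over a point of $W'$. So we may choose $\xi\in W'$ whose fibre $F$
has the generic dimension. Let $C\subset G$ be the stabilizer of $\xi$. By
(F2), its Lie algebra is $\fc=\{a\in\fg\mid a.\xi_i=0\text{ for all }i\}$. This
is $\theta$-stable, so $\fc=(\fc\cap\fk)\oplus(\fc\cap\fm)$.

By Lemma~\ref{L:half}(b), the tangent space $T_\xi W'$ lies in the kernel of
the sum map
\[
  \fk.\xi_1\oplus\dotsb\oplus\fk.\xi_s\ \longrightarrow\ \fm^*,
\]
whose source has dimension $d(\cO_\bullet)$. An element $a\in\fm$ annihilates
the image exactly when $\xi_i([\fk,a])=0$ for all $i$. Since
$[\fm,a]\subset\fk$, we always have $\xi_i([\fm,a])=0$. So the annihilator of
the image is $\fc\cap\fm$, and
\begin{equation}\label{E:W}
  \dim W'\ \leq\ d(\cO_\bullet)-\dim\fm+\dim(\fc\cap\fm)\,.
\end{equation}

The fibre $F$ contains $(g,g^{-1}\xi)$ for every $g\in CK$. Therefore
\begin{equation}\label{E:F}
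  \dim F\ \geq\ \dim\fc+\dim\fk-\dim(\fc\cap\fk)\ =\ \dim\fk+\dim(\fc\cap\fm)\,.
\end{equation}
Substituting~\eqref{E:W} and~\eqref{E:F} in $\dim G.W'=\dim G+\dim W'-\dim F$
gives the result.
\end{proof}

\subsection{Tuples of nilpotent matrices}
For cases (ii) and (iii) we identify $\mathfrak{gl}(V)^*$ with
$\mathfrak{gl}(V)$ by the trace form. Fix $s$. A \emph{tuple}
$M=(V;\xi_1,\dotsc,\xi_s)$ is a vector space with $s$ nilpotent endomorphisms
whose sum is zero. Invariant subspaces give the notions of simple tuple and
composition factor. The \emph{type} of $M$ is the list of conjugacy classes of
the $\xi_i$. Let $d(M)$ be half the sum of their dimensions, and put
\[
  e(M)\ :=\ d(M)-(\dim V)^2+1\,.
\]
The tuples $M^-:=(V;-\xi_1,\dotsc,-\xi_s)$ and
$M^\dagger:=(V^*;\xi_1^T,\dotsc,\xi_s^T)$ have the same type as $M$.

An isomorphism class of simple tuples on $\K^m$ has dimension $m^2-1$. We say
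that a union of such classes \emph{depends on at most $t$ parameters} if its
dimension is at most $t+m^2-1$.

\begin{lemma}\label{L:simple}
The simple tuples $M$ of a given type depend on at most $2e(M)$ parameters. If
$p\neq2$, those with $M\simeq M^-$ or $M\simeq M^\dagger$ depend on at most
$e(M)$ parameters.
\end{lemma}

\begin{proof}
At a simple tuple on $\K^m$, the differential of the sum map on the product of
the conjugacy classes has image $\sum_i[\mathfrak{gl}_m,\xi_i]$. The
annihilator of this image is the commutant of the $\xi_i$, which consists of
the scalars. So the simple tuples of the given type have dimension at most
$2d(M)-(m^2-1)=2e(M)+m^2-1$.

Suppose $g\xi_ig^{-1}=-\xi_i$ for all $i$. By Schur's lemma we may scale $g$ so
that $g^2=1$. Then all $\xi_i$ lie in $\fm^*$ for the involution given by
conjugation by $g$. Suppose instead that $M\simeq M^\dagger$. Then the $\xi_i$
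are self-adjoint for a nondegenerate bilinear form. By Schur's lemma this form
is unique up to scalar, so it is symmetric or skew. All $\xi_i$ lie in $\fm^*$
for the involution that defines its isometry group. These involutions of $GL_m$
fall into finitely many conjugacy classes. By Proposition~\ref{P:symmetric},
the tuples in question have dimension at most $d(M)=e(M)+m^2-1$.
\end{proof}

The next estimate is essentially that of Crawley-Boevey~\cite[\S\S5--6]{CB03}.
That paper assumes characteristic zero, so we give a proof, following his
method.

\begin{prop}\label{P:fibre}
Let $M_1,\dotsc,M_k$ be pairwise non-isomorphic simple tuples. Let $T$ be the
set of tuples $M$ of a given type on $\K^n$ whose composition factors, without
repetition, are exactly $M_1,\dotsc,M_k$. In any characteristic,
\[
  \dim T\ \leq\ d(M)-e(M_1)-\dotsb-e(M_k)\,.
\]
\end{prop}

\begin{proof}
\emph{Step 1: modules.}
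Consider the star-shaped graph with a central vertex $0$ and $s$ arms of length
$n$. A \emph{module} $E$ over its preprojective algebra consists of vector
spaces $E_{i,j}$, for $1\leq i\leq s$ and $j\geq 0$, with $E_{i,0}=E_0$ and
$E_{i,j}=0$ for $j>n$, and maps $a_{i,j}\colon E_{i,j}\to E_{i,j-1}$ and
$b_{i,j}\colon E_{i,j-1}\to E_{i,j}$ such that
\[
  \sum_i a_{i,1}b_{i,1}=0\,,\qquad
  b_{i,j}a_{i,j}=a_{i,j+1}b_{i,j+1}\quad(j\geq1).
\]
Put $\xi_i=a_{i,1}b_{i,1}$. Write $a^j$ and $b^j$ for the composites along the
$i$th arm to and from $E_0$. The relations give
\begin{equation}\label{E:arm}
  a_{i,j+1}b^{j+1}=b^j\xi_i\,,\qquad a^{j+1}b_{i,j+1}=\xi_ia^j\,,\qquad
  a^jb^j=\xi_i^j\,.
\end{equation}
So $E\mapsto(E_0;\xi_1,\dotsc,\xi_s)$ is an exact functor from modules to
tuples. Conversely, a tuple $M$ with all $\xi_i^{n+1}=0$ gives a module $E(M)$,
in which $E_{i,j}$ is the image of $\xi_i^j$, the $a_{i,j}$ are inclusions, and
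the $b_{i,j}$ are restrictions of $\xi_i$.

Let $E$ be a simple module with $E_0\neq0$. By~\eqref{E:arm}, any invariant
subspace of $E_0$ together with its images under the $b^j$ is a submodule, and
the kernels of the $a^j$ form a submodule. Hence $E\simeq E(M)$ for a simple
tuple $M$. If $E$ is simple with $E_0=0$, choose $E_{i,j}\neq0$ with $j$
minimal. Then $a_{i,j+1}b_{i,j+1}=0$, so the images of $E_{i,j}$ further along
the arm form a proper submodule, which must vanish. Thus $E$ is
one-dimensional. We call it a \emph{vertex module}.

For dimension vectors put $\alpha\cdot\beta=\sum_x\alpha_x\beta_x$. Let
$q(\alpha)=\alpha\cdot\alpha-\sum\alpha_x\alpha_y$, with the sum over the edges
$\{x,y\}$, and let $(\alpha,\beta)=q(\alpha+\beta)-q(\alpha)-q(\beta)$. For a
module $E$ of dimension vector $\alpha$, put $e(E)=1-q(\alpha)$. A vertex
module has $e=0$. If $r_j$ is the rank of $\xi^j$, then the conjugacy class of
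a nilpotent matrix $\xi$ has dimension
\[
  r_0^2-\sum_{j\geq1}(r_{j-1}-r_j)^2\ =\ 2\sum_{j\geq1}r_j(r_{j-1}-r_j)\,.
\]
It follows that $e(E(M))=e(M)$.

For a set $S$ of module structures on $\bigoplus_x\K^{\alpha_x}$ that is closed
under isomorphism, put $\delta(S)=\dim S-\alpha\cdot\alpha$. Now let $S$
consist of the modules isomorphic to $E(M)$ for some $M\in T$. The fibres of
$S\to T$ are the choices of bases in the arms, so $\delta(S)=\dim T-n^2$. Since
$q(\alpha)=n^2-d(M)$, we must show that
\begin{equation}\label{E:goal}
  \delta(S)\ \leq\ -q(\alpha)-e(M_1)-\dotsb-e(M_k)\,.
\end{equation}

\emph{Step 2: extensions.}
Write $\hom$ for $\dim\Hom$. Let $A$ and $D$ be modules with dimension vectors
$\beta$ and $\gamma$. As in~\cite[Lemma~1]{CB00}, there is a complex
\[
 \bigoplus_x\Hom(D_x,A_x)\ \longrightarrow\
 \bigoplus_{x\to y}\Hom(D_x,A_y)\ \longrightarrow\
 \bigoplus_x\Hom(D_x,A_x)\,,
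\]
where the middle sum is over the edges taken in both directions. The first map
is the commutator with the structure maps. The second is the off-diagonal block
of the relations, so its kernel is the space of block triangular module
structures with submodule $A$ and quotient $D$. Up to signs on the summands,
the second map is the transpose of the first map for the pair in the opposite
order. So its cokernel has dimension $\hom(A,D)$, and its kernel has dimension
$\beta\cdot\gamma-(\beta,\gamma)+\hom(A,D)$.

This has two consequences. First, the middle cohomology is $\Ext^1(D,A)$, so a
simple module $N$ has $\dim\Ext^1(N,N)=2e(N)$. In particular $e(N)\geq0$.
Second, let $S'$ be a set of modules $D$ of dimension vector $\gamma$, closed
under isomorphism, with $\hom(A,D)\leq h$. Let $S''$ be the set of modules
having a submodule isomorphic to $A$ with quotient in $S'$. Then
\begin{equation}\label{E:extension}
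  \delta(S'')\ \leq\ \delta(S')-\hom(A,A)+h-(\beta,\gamma)\,.
\end{equation}
Indeed, we choose a graded subspace ($\beta\cdot\gamma$ dimensions), a
structure on it isomorphic to $A$ ($\beta\cdot\beta-\hom(A,A)$ dimensions), a
structure on the quotient ($\dim S'$ dimensions), and an element of the kernel
above.

\emph{Step 3: a filtration.}
Let $N_1,\dotsc,N_r$ be the modules $E(M_1),\dotsc,E(M_k)$ together with the
vertex modules. Extend this list periodically by $N_{t+r}=N_t$. Let $\beta_t$
be the dimension vector of $N_t$, and let $e_t=e(N_t)$. By Step~1, all
composition factors of a module $E\in S$ are in this list, and each $E(M_j)$
occurs.

Put $E^0=E$. Let $E^t$ be the quotient of $E^{t-1}$ by the sum of its
submodules isomorphic to $N_t$, and write this sum as $N_t^{\oplus m_t}$. Then
$E^t=0$ for large $t$. Only finitely many sequences $(m_t)$ occur, so we may
fix one. The kernel of $E^t\to E^{t+r-1}$ has no composition factor $N_t$, and
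hence $\hom(N_t,E^t)\leq m_{t+r}$. If $e_t=0$, then $N_t$ has no
self-extensions, and so $\hom(N_t,E^t)=0$. Put $h_t=m_{t+r}$ if $e_t>0$ and
$h_t=0$ otherwise. Applying~\eqref{E:extension} at each step gives
\begin{align*}
 \delta(S)\ &\leq\ \sum_t(m_th_t-m_t^2)-\sum_{t<u}m_tm_u(\beta_t,\beta_u)\\
  &=\ -q(\alpha)+\sum_t(m_th_t-e_tm_t^2)\,,
\end{align*}
where we used $\alpha=\sum_tm_t\beta_t$ and $q(\beta_t)=1-e_t$.

The terms with $e_t=0$ vanish. Fix $j\leq r$ with $e_j\geq1$, and put
$\mu_l=m_{j+lr}$ for $l\geq0$. These integers are not all zero, so
\[
 \sum_l\mu_l^2-\sum_l\mu_l\mu_{l+1}\ =\
 \tfrac12\Bigl(\mu_0^2+\sum_l(\mu_l-\mu_{l+1})^2\Bigr)
\]
is a positive integer. The terms with $t\equiv j\pmod r$ therefore sum to at
most $-1-(e_j-1)\sum_l\mu_l^2\leq-e_j$. This proves~\eqref{E:goal}.
\end{proof}

\subsection{Induced symmetric spaces}\label{S:induced}
Let $X$ be as in (ii), with $G=GL(V_1)\times\dotsb\times GL(V_c)$. An element
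$\xi\in\Sigma_X(\cO_\bullet)$ makes each $V_j$ into a tuple.

\medskip
\noindent{\bf Claim.} {\it If $M$ is a composition factor of some $V_j$, then
$M^-$ or $M^\dagger$ is a composition factor of some $V_{j'}$.}
\medskip

\noindent{\it Proof of Claim. }
After translating, we may assume that all $\xi_i$ lie in $\fh^\perp$. They
annihilate $\Lie U$, so they lie in $\Lie P$. Write $L=\prod_bGL(W_b)$, where
the $W_b$ are the successive quotients of the flags fixed by $P$. Each $W_b$
becomes a tuple, and the composition factors of the $V_j$ are those of the
$W_b$. The restriction of $\xi_i$ to $\Lie L$ is given by its diagonal blocks,
and $\theta$ sends it to its negative.

The diagonal blocks are nilpotent, hence traceless, so they define a linear
form on the Lie algebra of $\prod_bPGL(W_b)$. The involution $\theta$ permutes
the nontrivial factors of this group. An isomorphism $PGL(W_b)\to PGL(W_{b'})$
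is induced by a linear isomorphism from $W_b$ or from $W_b^*$ to $W_{b'}$. In
the first case $W_{b'}\simeq W_b^-$ as tuples, and in the second
$W_{b'}\simeq W_b^\dagger$. If $\dim W_b=1$, then $W_b=W_b^-$. Taking
composition factors proves the claim.
\qed\medskip

For each $j$, list the distinct composition factors of $V_j$, and concatenate
these $c$ lists. For each entry $M$ choose an entry isomorphic to $M^-$ or
$M^\dagger$, and call it the partner of $M$. An entry may be its own partner.
The lengths of the lists, the types of the entries, the partners, and the
choices between $-$ and $\dagger$ take finitely many values. So we may fix
them. Let $\varepsilon$ be the sum of $e(M)$ over all entries.

Form a graph by joining each entry to its partner. The entries in a connected
component have the same type, and any one of them, $M$, determines the others
up to isomorphism. By Lemma~\ref{L:simple}, a component with two or more
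entries depends on at most $2e(M)$ parameters, and a component with one entry
depends on at most $e(M)$ parameters. As $e(M)\geq 0$, in both cases this is at
most the sum of $e$ over the component. So the whole list depends on at most
$\varepsilon$ parameters.

By Proposition~\ref{P:fibre}, applied to each $V_j$, the elements $\xi$ with a
given list form a set of dimension at most $d(\cO_\bullet)-\varepsilon$. This
set depends only on the isomorphism classes of the entries. Adding the two
bounds gives~\eqref{E:small} in case~(ii).

\subsection{Complete collineations}
Let $X$ be as in (iii). The stabilizer $H$ contains the unipotent radical of
the stabilizer of the two flags. It also contains the diagonal of
$GL(W)\times GL(W')$ for each pair $W,W'$ of identified quotients. So if all
$\xi_i$ lie in $\fh^\perp$, then $W'\simeq W^-$. The Claim therefore holds in
every characteristic, with $j'\neq j$. We may choose partners so that no entry
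is its own partner. The count of \S\ref{S:induced} then uses only the first
part of Lemma~\ref{L:simple}, and it is valid also for $p=2$. This completes
the proof of Theorem~\ref{T:main}.
\qed

\section{Counting the solutions}

We recall the structure of $\Xb$; see~\cite{DP,DS}, and~\cite{La,TK} for
collineations in any characteristic. It is a smooth projective $G$-variety. The
complement of $X$ is a union of smooth divisors $X_1,\dotsc,X_r$ with normal
crossings. For $I\subset\{1,\dotsc,r\}$, the points lying on exactly the $X_j$
with $j\in I$ form a single $G$-orbit $O_I$. There is an open set
$U'\times\mathbb{A}^r$ meeting every orbit, on which the $X_j$ are the
coordinate hyperplanes. Here $U'\subset B$ is a unipotent group acting by
translation, and a torus of $B$ acts on $\mathbb{A}^r$ through linearly
independent characters.

The line bundle $\mathcal{L}_j$ of $X_j$ has a canonical $G$-invariant section
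$\sigma_j$. For $y\in X_j$, let $\chi_j$ be the character by which the
stabilizer $B_y$ acts on the fibre of $\mathcal{L}_j$.

\begin{lemma}\label{L:characters}
Let $Y\subset\Xb$ be an irreducible closed $B$-stable subvariety whose general
point lies in $O_I$. Let $D\to Y$ be a finite surjective $B$-equivariant map of
irreducible varieties. If the pullback of
$\bigotimes_{j\in I}\mathcal{L}_j^{\,n_j}$ to $D$ has a nonzero $B$-invariant
rational section, then all $n_j$ are zero.
\end{lemma}

\begin{proof}
Consider the fibre product over $O_I$ of the bundles $\mathcal{L}_j$, $j\in I$,
with their zero sections removed. This is a smooth $G$-variety, and the chart
$U'\times\mathbb{A}^r$ shows that it has a dense $B$-orbit. In any
characteristic, a $G$-variety with a dense $B$-orbit has finitely many
$B$-orbits~\cite{Kn}. So for $y\in O_I$ the group $B_y$ has finitely many
orbits on the fibre $(\K^\times)^I$. Hence
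$(\chi_j)_{j\in I}\colon B_y\to(\K^\times)^I$ is surjective.

Let $y$ be the image of a general point of $D$. The stabilizer of that point
has finite index in $B_y$, and it fixes the value of the invariant section. So
$\prod_j\chi_j^{n_j}$ has finite order, which forces all $n_j=0$.
\end{proof}

In characteristic zero, the next lemma is due to Brion~\cite{Br}.

\begin{lemma}\label{L:proper}
If $Z\subset X$ is a Schubert cell, then $\dim(\Zb\cap O_I)\leq\dim Z-|I|$.
\end{lemma}

\begin{proof}
By induction on $|I|$, it suffices to show the following. If $Y$ is an
irreducible closed $B$-stable subvariety contained in neither $X_j$ nor $X_l$,
where $j\neq l$, then no component of $Y\cap X_j$ lies in $X_l$. Suppose that
one does, and let $D$ be a prime divisor above it in the normalization of $Y$.
As $B$ is connected, it preserves $D$. The sections $\sigma_j$ and $\sigma_l$
vanish along $D$ to positive orders $a$ and $b$. Then $\sigma_j^b/\sigma_l^a$
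restricts to a nonzero invariant rational section on $D$, contradicting
Lemma~\ref{L:characters}.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T:count}. }
General translates of subvarieties of a homogeneous space meet properly in
every characteristic~\cite{Kl}. By Lemma~\ref{L:proper}, the codimension of
$\Zb_i\cap O_I$ in $O_I$ is at least $\codim Z_i$. So general translates of the
$\Zb_i$ have no common point in a boundary orbit. For the same reason, they
have no common point of $X$ that lies in some $g_i(\Zb_i\setminus Z_i)$. Thus
their intersection is $\bigcap_ig_iZ_i$, which is transverse by
Theorem~\ref{T:main}. This proves (a).

For (b), assume $p>0$ and let $R$ be the ring of Witt vectors of $\K$. Complete
quadrics and complete collineations form smooth projective $R$-schemes
$\mathcal{X}$, with their group actions and boundary divisors, compatibly with
base change~\cite{La,TK}.

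For a permutation matrix $w$, let $\mathcal{C}_w\subset GL_{n,R}$ be the Bruhat
cell of matrices whose northwest submatrices have the same ranks as those of
$w$. It is smooth over $R$. For collineations, let $\mathcal{Z}_w$ be its
quotient by scalars. For quadrics, take $w=w^{-1}$, and let $\mathcal{Z}_w$ be
the quotient by scalars of the fixed scheme of transposition on
$\mathcal{C}_w$. That fixed scheme is smooth because $2$ is invertible in
$R$~\cite[Proposition~3.4]{Ed}. In both cases the geometric fibres of the
$\mathcal{Z}_w$ are exactly the Schubert cells $Z_w$; see~\cite[\S10]{RS} for
quadrics. In particular $\dim Z_w$ is the same in characteristics $0$ and $p$.
Over $\mathbb{C}$, we have $Z_v\subset\Zb_w$ exactly when each northwest rank
of $v$ is at most that of $w$; see~\cite{BC} for quadrics. So these rank
inequalities imply $\dim Z_v<\dim Z_w$ unless $v=w$.

Let $\mathcal{Y}$ be the closure of $\mathcal{Z}_w$ in $\mathcal{X}$. It is
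flat over $R$. We claim that the cycle of its special fibre is $[\Zb_w]$. Each
component of that fibre is $B$-stable of dimension $\dim Z_w$. A component
meeting $X$ is the closure of a cell $Z_v$ that satisfies the rank
inequalities, so $v=w$. This component has multiplicity one, since
$\mathcal{Z}_w$ is smooth over $R$ and open in $\mathcal{Y}$.

Suppose that some component lies in a boundary divisor $X_j$. Let $D$ be a
prime divisor above it in the normalization of $\mathcal{Y}$, which is finite
over $\mathcal{Y}$ and carries an action of the smooth group scheme $B_R$. The
section $\sigma_j$ and the function $p$ vanish along $D$ to positive orders $a$
and $b$. Then $\sigma_j^b/p^a$ restricts to a nonzero invariant rational
section of $\mathcal{L}_j^{\,b}$ on $D$. This contradicts
Lemma~\ref{L:characters} and proves the claim.

Specialization from the Chow ring of the generic fibre of $\mathcal{X}$ to that
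of the special fibre is a ring homomorphism that preserves
degrees~\cite[\S20.3]{Fu}. By the claim, it takes each class $[\Zb_w]$ to the
class of the same name. So the intersection numbers agree, and (b) follows
from (a).
\qed

\section{Contact conditions, and some failures}

Theorem~\ref{T:main} applies to conditions that are not imposed by flags. Let
$p\neq2$, let $X$ be the space of smooth quadrics in $\mathbb{P}^{n-1}$, and
fix $Q_0\in X$. For a partition $m=(m_1,\dotsc,m_k)$ of $n$, consider the
quadrics $Q$ such that $Q_0^{-1}Q$ has $k$ distinct eigenvalues, each with a
single Jordan block, of sizes $m_1,\dotsc,m_k$. Let $Z_m$ be the smooth locus
of this variety. The partition $(2,1,\dotsc,1)$ gives tangency to $Q_0$, and
larger parts give contact of higher order. For example, $m=(3)$ gives the
conics that osculate a given conic.

\begin{prop}\label{P:contact}
If $p$ divides none of the $m_j$, then $Z_m$ is admissible. Hence any number of
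these conditions and of Schubert conditions, imposed by general quadrics and
general flags, meet transversally.
\end{prop}

\begin{proof}
Take $Q_0$ to be the identity matrix and work in the cone of invertible
symmetric matrices. A conormal vector at $A$ is a symmetric matrix $Y$, acting
by the trace form. As $Z_m$ is stable under the orthogonal group,
$\tr(a[A,Y])=0$ for every skew matrix $a$. Since $[A,Y]$ is skew, it vanishes.
The matrix $A$ has one Jordan block for each eigenvalue $\lambda_j$, so
$Y=f(A)$ for a polynomial $f$.

The projector $\pi_j$ onto the $j$th block is symmetric, and $A+t\pi_j$ has the
same Jordan structure as $A$ for general $t$. So $\pi_j$ is a tangent vector,
and $0=\tr(Y\pi_j)=m_jf(\lambda_j)$. Thus $Y$ is nilpotent. The corresponding
element of $\mathfrak{gl}_n^*$ is, up to sign,
$a\mapsto\tr\bigl(Y(a^TA+Aa)\bigr)=2\tr(YAa)$, and $YA$ is nilpotent. Now apply
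Lemma~\ref{L:half}.
\end{proof}

We end with three examples showing that hypotheses of Theorem~\ref{T:main}
cannot simply be dropped.

\begin{example}
\emph{Arbitrary subvarieties.}
Kleiman~\cite{Kl} gives two subvarieties of a Grassmannian in positive
characteristic whose general translates do not meet transversally. The
symmetric space $GL_n/(GL_r\times GL_{n-r})$ maps smoothly and equivariantly
onto the Grassmannian, so their inverse images have the same property.
\end{example}

\begin{example}
\emph{Characteristic two.}
The Lagrangian Grassmannian of $Sp_4$ is a smooth quadric in $\mathbb{P}^4$,
and its Schubert divisors are the tangent hyperplane sections. If $p=2$, all
tangent hyperplanes pass through the radical of the polar form, which is a
point off the quadric. Three general ones meet in a line through this point,
and the quadratic form restricts to a square on that line. So the intersection
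is a double point. Pulling back gives Schubert cells of $Sp_4/GL_2$ whose
general translates do not meet transversally.
\end{example}

\begin{example}
\emph{The isogeny type.}
Let $SL_p\times SL_p$ act on $X=SL_p$. The conditions $\ell(gv)=0$, for a
vector $v$ and a linear form $\ell$, are translates of a Schubert divisor. Any
$p^2-1$ general ones determine an invertible matrix $g_0$ up to scalar. Their
intersection in $X$ is given by $t^p\det g_0=1$, which is one point of
multiplicity $p$. This is why type A enters through $GL_n$ and $PGL_n$ when $p$
divides $n$.
\end{example}

\end{document}
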